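\documentclass[letterpaper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\be}{\begin{equation}} \newcommand{\ee}{\end{equation}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\renewcommand{\P}{{\mathbb P}}
\renewcommand{\l}{\lambda}

\title[Absorption times and KPZ fluctuations]{Absorption times and KPZ fluctuations for discrete Whittaker processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The discrete Whittaker process is a Markov chain on reverse plane partitions, shown by O'Connell to have a unique entrance law from $+\infty$. We compute the distribution of its absorption time under this entrance law, for staircase shapes of every size. This proves O'Connell's conjecture that the absorption time is distributed as twice the squared maximal height of non-intersecting reflected Brownian bridges or Brownian excursions, and gives Tracy--Widom GOE asymptotics. We also show that, in every direction away from the axes, the boundary of the zero set at time $t$ is within expected distance $O(t^{1/6+\ep})$ of a corner growth process. In particular it has Tracy--Widom GUE fluctuations and converges to the Airy$_2$ process.
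\end{abstract}

\maketitle

\section{Introduction}

\subsection{Discrete Whittaker processes}

Consider arrays $(\pi_{ij},\ (i,j)\in\N^2)$ of non-negative integers which are weakly increasing in each index, and put $\pi_{i0}=\pi_{0j}=0$. The discrete Whittaker process of index zero \cite{noc23} is the Markov chain in which $\pi_{ij}$ decreases by one at rate
$$b_{ij}(\pi)=(\pi_{ij}-\pi_{i,j-1})(\pi_{ij}-\pi_{i-1,j}).$$
Its restriction to any Young diagram is again Markov.

Fix $r\ge1$ and restrict to the staircase $i+j\le r+1$. For $n\in\Z_+^r$, let $\Pi^r_n$ be the set of arrays of this shape with boundary values $(\pi_{1,r},\ldots,\pi_{r,1})=n$. Set
$$w_r(\pi)=\prod_{i+j\le r+1}\frac1{(\pi_{ij}-\pi_{i,j-1})!\,(\pi_{ij}-\pi_{i-1,j})!},\qquad a_r(n)=\sum_{\pi\in\Pi^r_n}w_r(\pi),$$
and let $K^r_n$ be the probability distribution $w_r/a_r(n)$ on $\Pi^r_n$. The $a_r(n)$ are the coefficients of a fundamental $SL(r+1)$ Whittaker function \cite{is}. They satisfy $a_r(0)=1$ and $h^ra_r=0$, where
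$$h^rf(n)=\sum_{k=1}^r f(n-e_k)-P_r(n)f(n),\qquad P_r(n)=\sum_{k=1}^r n_k^2-\sum_{k=1}^{r-1}n_kn_{k+1},$$
and functions vanish off $\Z_+^r$. Write $L^r=a_r^{-1}\circ h^r\circ a_r$. Our starting point is the main result of \cite{noc23} (Theorems 2.2, 2.3 and 5.5 there, with the proof of the last).

\begin{thm}[O'Connell]\label{old}
If the initial law is $K^r_n$, the boundary values form a Markov chain with generator $L^r$. As $\min_k n_k\to\infty$, the law of the array at positive times converges to that given by the unique entrance law from $+\infty$. Under this entrance law, for every $r$ and $t>0$, the conditional law of the staircase array at time $t$, given that its boundary values are $n$, is $K^r_n$.
\end{thm}

From now on $\P$ refers to the process on $\N^2$ started from $+\infty$. Theorem~\ref{old} establishes that this process exists, but does not give its distribution or its large scale behaviour. We determine both for the zero set of the array.

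\subsection{Absorption times}

Let $\tau_{ij}$ be the first time that $\pi_{ij}=0$, and let $T_r=\max_{i+j=r+1}\tau_{ij}$ be the absorption time of the staircase. Write $r+1=2m+\sigma$ with $\sigma\in\{0,1\}$, and define
$$\Delta(x)=\prod_{j=1}^m x_j^\sigma\prod_{1\le j<k\le m}(x_j^2-x_k^2).$$
We write $\Delta(\partial)$ for the differential operator obtained by substituting $\partial/\partial x_j$ for $x_j$. Note that $\Delta(\partial)\Delta$ is a positive constant.

Let $M_m$ and $H_m$ be the maximal heights of $m$ non-intersecting reflected Brownian bridges and of $m$ non-intersecting Brownian excursions, respectively, on $[0,1]$ and starting and ending at zero. Let $F_1$ and $F_2$ be the Tracy--Widom GOE and GUE distribution functions.

\begin{thm}\label{main1}
For all $r\ge1$ and $t>0$,
\be\label{law}
\P(T_r\le t)=\frac1{\Delta(\partial)\Delta}\sum_{x\in\Z^m}(-1)^{r(x_1+\cdots+x_m)}\,\Delta(\partial)\left[\Delta(x)e^{-t|x|^2}\right].
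\ee
For all $m\ge1$, $T_{2m-1}$ has the same law as $2M_m^2$, and $T_{2m}$ has the same law as $2H_m^2$. As $r\to\infty$,
$$\P\left(T_r\le 2r+(2r)^{1/3}s\right)\to F_1(s).$$
\end{thm}

The identities in law are Conjecture 1.1 of O'Connell \cite{noc26}. They were known for $r=1,2$, by \cite[Proposition 4.4]{noc23} and classical results on Brownian motion. For $r=3,4$, evidence is given in \cite{noc26} from conjectural spectral expansions. The limit is Conjecture 1.2 of \cite{noc26}. There the scale is printed as $r^{1/3}$, but the scale which follows from Liechty's asymptotics \cite{lie} for $M_m$ and $H_m$ is $(2r)^{1/3}$.

\begin{rem}
The approach of \cite{noc26} rests on Stade's evaluation \cite{stade} of a Mellin transform of Whittaker functions, and leads to singular series. We work instead with finite initial laws for which the problem is purely algebraic. The tools are Sklyanin's exchange relations and separated variables for the Toda chain \cite{skl,kl}, and the resulting difference equations in the spectral variables, for which see also \cite{bab}. Identifying a functional from such equations is in the spirit of Rains and Vazirani \cite{rv}. A similar passage from type $A_r$ to rank $m$ occurs in $q$-series identities of Stoyanovsky \cite{sto} and Warnaar and Zudilin \cite{wz}, see also \cite{cg}. We do not use these identities.
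\end{rem}

\subsection{The zero set and the corner growth process}

It is also conjectured in \cite{noc26} that the process lies in the KPZ universality class, and it is suggested there that the boundary of the zero set converges to the Airy$_2$ process. We prove this by a comparison which is independent of Theorem~\ref{main1}.

Let $\tau'_{ij}$ be the first time that $\pi_{ij}\le1$. With $\tau$ and $g$ equal to zero on the axes, define
$$\omega_{ij}=\tau_{ij}-\max\{\tau'_{ij},\tau_{i-1,j},\tau_{i,j-1}\},\qquad g_{ij}=\omega_{ij}+\max\{g_{i-1,j},g_{i,j-1}\}.$$
The $\omega_{ij}$ are independent standard exponential variables (see \S\ref{coup}). Thus the $g_{ij}$ are last passage times, and $\{(i,j):g_{ij}\le t\}$ is the corner growth process \cite{j}. By induction, $g_{ij}\le\tau_{ij}$.

The {\em height function} of a Young diagram $\kappa$ is
$$x\mapsto |x|+2\,\#\{(i,j)\in\kappa:\ i-j=x\},\qquad x\in\Z.$$
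It has steps $\pm1$, and $(i,j)\in\kappa$ if and only if the height at $i-j$ is at least $i+j$. Let $\xi_t$ be the height function of the zero set of $\pi(t)$, and $\eta_t$ that of the corner growth process. Then $\xi_t\le\eta_t$.

\begin{thm}\label{main2}
\begin{enumerate}
\item[(i)] For every non-empty Young diagram $\kappa$ and $t>0$,
$$\P\Big(\max_{v\in\kappa}g_v>t\Big)\le\P\Big(\max_{v\in\kappa}\tau_v>t\Big)\le2\,\P\Big(\max_{v\in\kappa}g_v>t\Big).$$
\item[(ii)] For all $\delta,\ep>0$ there is a constant $C$ such that, for $t\ge1$ and $|y|\le(1-\delta)t$,
$$0\le\E\left[\eta_t(y)-\xi_t(y)\right]\le Ct^{1/6+\ep}.$$
\end{enumerate}
\end{thm}

The constant $2$ in (i) is optimal, as \eqref{law} shows for $r=1$ and $t\to\infty$. Part (ii) implies that every finite dimensional limit theorem for $\eta$ on the scale $t^{1/3}$, at one or several times and in any directions away from the axes, holds also for $\xi$. We record two consequences.

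\begin{cor}\label{kpz}
Let $\gamma\ge1$. As $n\to\infty$,
$$\P\left(\tau_{\lfloor\gamma n\rfloor,n}\le(1+\sqrt\gamma)^2n+\gamma^{-1/6}(1+\sqrt\gamma)^{4/3}n^{1/3}s\right)\to F_2(s).$$
As $t\to\infty$, with $\xi_t$ interpolated linearly and ${\mathcal A}_2$ the Airy$_2$ process,
$$\frac{t/2-\xi_t\left(2(t/2)^{2/3}x\right)}{(t/2)^{1/3}}\to{\mathcal A}_2(x)-x^2$$
in distribution, for the topology of locally uniform convergence in $x$.
\end{cor}

We do not claim that the exponent $1/6$ is optimal. Non-zero index and the higher level sets of the array are not treated here.

\subsection{Outline of the paper}

Theorem~\ref{main1} is proved in Section~\ref{s2}, by way of an exact formula for a family of finite initial laws. Section~\ref{s3} contains the proof of Theorem~\ref{main2}(i) and two consequences of the conditional laws in Theorem~\ref{old}. These are used in Section~\ref{s4} to prove Theorem~\ref{main2}(ii) and Corollary~\ref{kpz}.

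\section{Absorption times for staircase shapes}\label{s2}

Set $N=r+1$. Fix integers $0\le u_1\le\cdots\le u_r$ and put $U_k=u_1+\cdots+u_k$. Define positive numbers $\vartheta(\beta)$, $\beta\in\Z_+^{r-1}$, by $\vartheta(0)=1$ and
\be\label{th}
\Big[P_{r-1}(\beta)+\sum_{k=1}^{r-1}(u_{k+1}-u_k)\beta_k\Big]\vartheta(\beta)=\sum_{k=1}^{r-1}\vartheta(\beta-e_k),
\ee
with $\vartheta=0$ off $\Z_+^{r-1}$. The bracket is positive for $\beta\ne0$. For $n\in\Z_+^r$ with $n_r=U_r$, let
$$\rho_u(n)=Z^{-1}\vartheta(\beta)\,a_r(n),\qquad\beta_k=U_k-n_k,$$
where $Z$ is chosen to make $\rho_u$ a probability distribution. It has finite support. Define also
$$c(x)=\prod_{s=1}^r(x-u_s),\qquad W(x)=\prod_{s=1}^r\prod_{l>u_s}\Big(1-\frac{x^2}{l^2}\Big)=\prod_{s=1}^r\frac{u_s!^2}{\Gamma(u_s+1+x)\Gamma(u_s+1-x)}.$$

\begin{thm}\label{fin}
The absorption time $T$ of the chain with generator $L^r$ and initial law $\rho_u$ satisfies
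$$\P_{\rho_u}(T\le t)=\frac1{\Delta(\partial)\Delta}\sum_{x\in\Z^m}(-1)^{r(x_1+\cdots+x_m)}\,\Delta(\partial)\Big[\Delta(x)e^{-t|x|^2}\prod_{j=1}^mW(x_j)\Big].$$
\end{thm}

The sum is finite, since $W$ vanishes to order $r$ at integers $|x|>u_r$, and $\Delta(\partial)$ has order $r-1$ in each variable. The proof occupies the next three subsections.

\subsection{The Toda Hamiltonians}

The following operators act on finitely supported functions of $p\in\Z^N$. Let $p_k$ be multiplication by the $k^{th}$ coordinate, $S_kf(p)=f(p-e_k)$, and $L_k=S_kS_{k+1}^{-1}$. Thus $p_kS_k=S_k(p_k+1)$. Define $A_0=1$, $A_1(w)=w-p_1$ and
$$A_k(w)=(w-p_k)A_{k-1}(w)+L_{k-1}A_{k-2}(w),\qquad B_k(w)=S_kA_{k-1}(w).$$
The next lemma is standard \cite{skl,kl}. We verify it to fix conventions.

\begin{lem}
For $A=A_k$ and $B=B_k$ we have $[A(v),A(w)]=[B(v),B(w)]=0$ and
\be\label{ex}
(v-w)[A(v),B(w)]=B(v)A(w)-B(w)A(v).
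\ee
\end{lem}

\begin{proof}
The case $k=1$ is immediate. Suppose the claim holds for $a=A_{k-1}$ and $b=B_{k-1}$, which commute with $p_k$ and $S=S_k$. Then $X=[a(v),b(w)]$ is symmetric in $v,w$, and hence $(v-w)X=a(w)b(v)-a(v)b(w)$. From $A(w)=(w-p_k)a(w)+S^{-1}b(w)$ and $B(w)=Sa(w)$ we find $[B(v),B(w)]=0$ and
\begin{align*}
[A(v),A(w)]&=S^{-1}\big((v-w)X+a(v)b(w)-a(w)b(v)\big)=0,\\
[A(v),B(w)]&=-Sa(v)a(w)-X,\\
B(v)A(w)-B(w)A(v)&=(w-v)Sa(v)a(w)+(w-v)X.\qedhere
\end{align*}
\end{proof}

Expanding the recursion gives
\be\label{match}
A_N(w)=\sum_{M}\ \prod_{k\in M}L_k\prod_{j\notin M\cup(M+1)}(w-p_j),
\ee
where $M$ runs over the subsets of $\{1,\ldots,r\}$ with no two consecutive elements. The factors in each term commute. Let $F\mapsto\hat F$ be the algebra homomorphism, defined on symmetric polynomials in $\l_1,\ldots,\l_N$, which sends $\prod_i(w-\l_i)$ to $A_N(w)$. The image of $-|\l|^2/2$ is $h=\sum_kL_k-|p|^2/2$.

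Identify $n\in\Z^r$ with the point $p_k=n_k-n_{k-1}$, where $n_0=n_N=0$. Functions supported on $\Z_+^r$ are preserved by every $\hat F$, and on them $h$ acts as $h^r$. Let $\delta_0$ be the indicator function of the origin.

\subsection{A linear functional}

Define $\theta(p)=\vartheta(\beta)$ if
$$(p_1,\ldots,p_r)=u-\sum_{k<r}\beta_k(e_k-e_{k+1}),\qquad\beta\in\Z_+^{r-1},$$
and $\theta(p)=0$ otherwise. We regard $\theta$ as a row vector. It does not depend on $p_N$, so $\theta S_N=\theta$.

The recursion \eqref{th} says that $\theta$ is a left eigenvector of $\sum_{k<r}L_k-\sum_{k\le r}p_k^2/2$ with eigenvalue $-|u|^2/2$. This operator is a polynomial in the coefficients of $A_r$, so it commutes with $A_r(w)$. Hence $\theta A_r(w)$ is also a solution of \eqref{th}, supported on $\beta\in\Z_+^{r-1}$. Its value at $\beta=0$ is $c(w)$. Therefore $\theta A_r(w)=c(w)\theta$, and
\be\label{thB}
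\theta B_N(w)=c(w)\theta.
\ee

Define $\ell(F)=\theta\hat F\delta_0$. Since $L^r=a_r^{-1}\circ h^r\circ a_r$ and $a_r(0)=1$,
\be\label{series}
Z\,\P_{\rho_u}(T\le t)=\theta e^{th}\delta_0=\sum_{j\ge0}\frac{(-t)^j}{j!}\,\ell\left((|\l|^2/2)^j\right).
\ee
Only finitely many states are involved, so the series converges.

\begin{prop}\label{rel}
The functional $\ell$ vanishes on the ideal generated by the elementary symmetric polynomials of odd degree. Moreover, for every symmetric polynomial $F$,
\be\label{pear}
\ell\Big(\sum_{i=1}^N\frac{\l_i\,c(\l_i)F(\l+e_i)}{\prod_{j\ne i}(\l_i-\l_j)}\Big)=0.
\ee
\end{prop}

\begin{proof}
Since $p_j\delta_0=0$, formula \eqref{match} shows that $A_N(w)\delta_0$ contains only the powers $w^{N-2|M|}$. This proves the first claim.

For a polynomial $\phi$ which is symmetric in $\l_2,\ldots,\l_N$, define the symmetric polynomial
$$J(\phi)=\sum_{i=1}^N\frac{\phi\big(\l_i;(\l_j)_{j\ne i}\big)}{\prod_{j\ne i}(\l_i-\l_j)}.$$
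The map $J$ commutes with multiplication by symmetric polynomials. Write $R(w)=\prod_{j\ge2}(w-\l_j)$, $A=A_N$ and $B=B_N$. We claim that
\be\label{pieri}
\theta\hat FB(w)=\theta\hat G,\qquad\text{where }G=J\big(c(\l_1)F(\l+e_1)R(w)\big).
\ee
For $F=1$ this is \eqref{thB}, because $G=c(w)$ by Lagrange interpolation. Suppose it holds for $F$ and all $w$. By \eqref{ex},
$$(v-w)A(v)B(w)=(v-w-1)B(w)A(v)+B(v)A(w).$$
On the other hand,
\begin{multline*}
(v-w-1)R(w)\,(v-\l_1)R(v)+R(v)\,(w-\l_1)R(w)\\
=(v-w)(v-\l_1-1)R(v)R(w).
\end{multline*}
Thus \eqref{pieri} holds for $F\prod_i(v-\l_i)$, for every $v$. By linearity and induction it holds for all $F$.

Now apply \eqref{pieri} to $\delta_0$ and take the coefficient of $w^{N-2}$. In $B(w)$ this coefficient is $-S_N(p_1+\cdots+p_r)$, which annihilates $\delta_0$. In $R(w)$ it is $\l_1-\sum_i\l_i$. Since $\ell$ vanishes on multiples of $\sum_i\l_i$, we obtain \eqref{pear}.
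\end{proof}

\subsection{Proof of Theorem \ref{fin}}

Consider the substitution $\l=(x_1,-x_1,\ldots,x_m,-x_m)$, with a zero appended if $\sigma=1$, and put $z_j=x_j^2$. It maps the symmetric polynomials in $\l$ onto those in $z$, and its kernel is the ideal of Proposition~\ref{rel}. We may therefore regard $\ell$ as a functional on symmetric polynomials in $z$. Note that $|\l|^2/2=|x|^2$. The functional is determined by the alternating $m$-linear form on $\C[z]$ given by
$$\Omega(f_1,\ldots,f_m)=\ell\Big(\frac{\det[f_i(z_j)]}{\prod_{j<k}(z_j-z_k)}\Big).$$
For an even polynomial $f$, define a polynomial in $z=x^2$ by
$$\D f=x^{-\sigma}\left[c(x)f(x+\tfrac12)+(-1)^\sigma c(-x)f(x-\tfrac12)\right].$$

{\em Step 1: $\Omega$ vanishes if one of its arguments lies in the image of $\D$.}
Let $f$ be even and let $G$ be a symmetric polynomial in $z_2,\ldots,z_m$. There is a symmetric polynomial $F$ with
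$$F(\tfrac12+y,\tfrac12-y,x_2,-x_2,\ldots,x_m,-x_m)=f(y)\,G(z_2,\ldots,z_m),$$
again with a zero appended if $\sigma=1$. Indeed, at this point,
$$\prod_i(w-\l_i)=w^\sigma\left(w^2-w+\tfrac14-y^2\right)\prod_{j\ge2}(w^2-z_j).$$
The coefficients of $w^{N-1},w^{N-3},\ldots$ give the elementary symmetric polynomials in $z_2,\ldots,z_m$, and the coefficient of $w^{N-2}$ then gives $y^2$.

We use this $F$ in \eqref{pear}. If $\l_i=\pm x_j$, then $F(\l+e_i)=f(x_j\pm\frac12)\,G((z_k)_{k\ne j})$, and the denominator is $2(\pm x_j)^{1+\sigma}\prod_{k\ne j}(z_j-z_k)$. The term with $\l_i=0$ vanishes. Hence
$$\ell\Big(\sum_{j=1}^m\frac{\D f(z_j)\,G((z_k)_{k\ne j})}{\prod_{k\ne j}(z_j-z_k)}\Big)=0.$$
Take $G=\det[f_i(z_j)]_{i,j\ge2}/\prod_{2\le j<k}(z_j-z_k)$. By Laplace expansion, the last identity reads $\Omega(\D f,f_2,\ldots,f_m)=0$.

{\em Step 2: this property determines $\Omega$ up to a constant.}
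Let $f(y)=y^{2d}$ and $q(x)=c(x)f(x+\frac12)$, so that $x^\sigma\D f=q(x)+(-1)^\sigma q(-x)$. We have
$$q(x)=x^{r+2d}+(d-U_r)x^{r+2d-1}+\cdots,\qquad r=2m-1+\sigma.$$
The leading term cancels, and
$$\D f=2(d-U_r)z^{d+m-1}+\text{terms of lower degree}.$$
The quotient of $\C[z]$ by the image of $\D$ is therefore spanned by the $m$ monomials $1,z,\ldots,z^{m-2}$ and $z^{U_r+m-1}$. The alternating $m$-linear forms on this quotient form a space of dimension at most one.

{\em Step 3: an explicit solution.}
For $0\le k<m$, define
$$\varphi_k(f)=\sum_{x\in\Z}(-1)^{rx}\,\partial_x^{2k+\sigma}\left[x^\sigma W(x)f(x^2)\right],\qquad f\in\C[z].$$
The sum is finite because $2k+\sigma<r$. The function $W(x)c(x)$ is a constant multiple of $\prod_s[\Gamma(u_s+1+x)\Gamma(u_s-x)]^{-1}$, so it is invariant under $x\mapsto-1-x$. For even $f$ we can thus write $W(x)c(x)f(x+\frac12)=Q(x+\frac12)$ with $Q$ even, and then
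$$x^\sigma W(x)\,\D f(x^2)=Q(x+\tfrac12)-(-1)^rQ(x-\tfrac12).$$
The sum defining $\varphi_k(\D f)$ therefore telescopes to zero. So the form $\det[\varphi_k(f_i)]$ has the property of Step 1. Expanding the determinants, we see that, up to a non-zero constant, it corresponds to the functional
$$\ell^*(F)=\sum_{x\in\Z^m}(-1)^{r(x_1+\cdots+x_m)}\,\Delta(\partial)\Big[\Delta(x)F(x_1^2,\ldots,x_m^2)\prod_jW(x_j)\Big].$$

This is a finite combination of derivatives at points, so it may be applied term by term to the Taylor series of $e^{-t|x|^2}$. As $t\to\infty$, the terms of $\ell^*(e^{-t|x|^2})$ with $x\ne0$ tend to zero. The term $x=0$ equals $\Delta(\partial)\Delta$, since $\Delta$ is homogeneous and $W(0)=1$. In particular $\ell^*\ne0$, and Step 2 gives $\ell=C\ell^*$ for some constant $C$. By \eqref{series},
$$Z\,\P_{\rho_u}(T\le t)=C\ell^*(e^{-t|x|^2}).$$
Letting $t\to\infty$ shows that $Z=C\,\Delta(\partial)\Delta$, which proves the theorem.\qed

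\subsection{Proof of Theorem \ref{main1}}

We first choose $u$ so that $\rho_u$ concentrates at a single distant point.

\begin{lem}\label{conc}
If $u_1<\cdots<u_r$, then
$$1-\rho_u(U_1,\ldots,U_r)\le\sum_{j=1}^{r-1}\frac{jU_j^2}{u_{j+1}-u_j}.$$
\end{lem}

\begin{proof}
From the definition of $w_r$,
$$a_r(n-e_k)=\sum_{\pi\in\Pi^r_n}w_r(\pi)\,b_{k,r+1-k}(\pi)\le n_k^2\,a_r(n).$$
Hence, for $n$ in the support of $\rho_u$ and $k<r$ with $\beta_k\ge1$,
$$\rho_u(n)\frac{\vartheta(\beta-e_k)}{\vartheta(\beta)}=\rho_u(n+e_k)\frac{a_r(n)}{a_r(n+e_k)}\le U_k^2\,\rho_u(n+e_k).$$
Let $E_j$ be the event that $\beta_j$ is the last non-zero coordinate of $\beta$. On $E_j$, the recursion \eqref{th} gives $u_{j+1}-u_j\le\sum_{k\le j}\vartheta(\beta-e_k)/\vartheta(\beta)$. Summing against $\rho_u$, we obtain $(u_{j+1}-u_j)\rho_u(E_j)\le jU_j^2$.
\end{proof}

Take $u_j=M^{3^j}$ and let $M\to\infty$. By Lemma~\ref{conc} and Theorem~\ref{old}, $\P_{\rho_u}(T\le t)\to\P(T_r\le t)$. The product formula shows that $W\to1$ locally uniformly on $\C$, and that $|W(x)|\le e^{\pi r|x|}$. By Cauchy's estimates and dominated convergence, Theorem~\ref{fin} yields \eqref{law}.

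The polynomial $\Delta$ is harmonic, and homogeneous of degree $d=m(m-1+\sigma)$. With the kernel $e^{-2\pi i(x,y)}$, the Fourier transform of $\Delta(\partial)[\Delta(x)e^{-t|x|^2}]$ is therefore
$$(\pi/t)^{m/2}(2\pi^2/t)^d\,\Delta(y)^2e^{-\pi^2|y|^2/t}.$$
Since $d+m/2=r(r+1)/4$, Poisson summation gives, for a constant $C_r$,
\be\label{pois}
\P(T_r\le t)=C_r\,t^{-r(r+1)/4}\sum_{y\in(\Z+r/2)^m}\Delta(y)^2e^{-\pi^2|y|^2/t}.
\ee
By \cite[(1.18) and (1.15)]{lie}, the functions $\P(2M_m^2\le t)$ and $\P(2H_m^2\le t)$ are constant multiples of the right hand side of \eqref{pois}, with $r=2m-1$ and $r=2m$ respectively. The constants agree because all these functions tend to one as $t\to\infty$. This proves the identities in law.

Finally, \cite[Theorem 1.1]{lie} states that $2^{11/6}m^{1/6}(M_m-\sqrt{2m})$ converges in distribution to $F_1$, and likewise for $H_m$. Squaring shows that $(T_r-4m)/(4m)^{1/3}$ has the same limit, and $4m=2r+O(1)$.\qed

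\section{Comparison with the corner growth process}\label{s3}

\subsection{The coupling}\label{coup}

Let $v=(i,j)$ be a corner of a diagram $\kappa$. At time $\max\{\tau'_{ij},\tau_{i-1,j},\tau_{i,j-1}\}$ the entry $\pi_v$ equals $1$ and both its predecessors equal $0$. From then on it jumps at rate $1$, while the entries in $\kappa\setminus\{v\}$ evolve autonomously. So $\omega_v$ is a standard exponential variable, independent of the whole evolution on $\kappa\setminus\{v\}$. By induction on $\kappa$, the $\omega_v$ are independent.

Local minima of a height function correspond to boxes which can be added to the diagram. The function $\eta_s$ increases by $2$ at each of its local minima at rate $1$. Call $x$ {\em blocked} at time $s$ if it is a local minimum of $\xi_s$ and the corresponding box $v$ has $\pi_v(s)\ge2$. Then $\xi_s$ increases by $2$, at rate $1$, at each local minimum which is not blocked.

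\subsection{Proof of Theorem \ref{main2}(i)}

The first inequality follows from $g_v\le\tau_v$. For the second, let $\kappa(s)$ be an independent process, started at $\kappa$, in which each corner is removed at rate $1$. Reversing paths shows that it becomes empty at a time distributed as $\max_{v\in\kappa}g_v$. Define
$$D(\pi,\kappa)=\frac1{1+M},\qquad M=\max_{v\in\kappa}\pi_v,$$
where the maximum over the empty set is $0$.

Neither process can change $D$ in one jump unless $M\ge1$ and the maximum is attained at a single box $v$. In that case $v$ is a corner. Let $M'<M$ be the maximum over $\kappa\setminus\{v\}$. The generator of $\kappa(s)$, applied to $D$, gives
$$\frac{M-M'}{(1+M)(1+M')}.$$
Since $b_v(\pi)\ge(M-M')^2$, the generator of $\pi(s)$ gives at least
$$\frac{(M-M')^2}{M(1+M)}.$$
The second quantity is at least the first, because $(M-M')(1+M')-M=M'(M-M'-1)\ge0$. Therefore $\E D(\pi(s),\kappa(t-s))$ is non-decreasing in $s\in(0,t]$. It is at least $\P(\kappa(t-s)=\emptyset)$. Letting $s\downarrow0$, and noting that $D\le1/2$ unless $M=0$, we obtain
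$$\P\Big(\max_{v\in\kappa}g_v\le t\Big)\le\E D(\pi(t),\kappa)\le1-\frac12\,\P\Big(\max_{v\in\kappa}\tau_v>t\Big).$$
This is the required inequality.\qed

\subsection{Resampling the zero set}

Fix $s>0$ and write $\pi=\pi(s)$. Write $u\to v$ if $v-u$ is $(1,0)$ or $(0,1)$. Letting $r\to\infty$ in Theorem~\ref{old}, we see that the conditional law of $\pi$ on a finite set of boxes, given all the other entries, is proportional to
\be\label{gibbs}
\prod_{u\to v}\frac1{(\pi_v-\pi_u)!},
\ee
where the product is over pairs which meet the set. We use this much as the Brownian Gibbs property is used by Corwin and Hammond \cite{ch}.

\begin{lem}\label{count}
For every $x\in\Z$,
$$\P(x\text{ is blocked at time }s)\le\tfrac12\,\E\left[\xi_s(x+1)-2\xi_s(x)+\xi_s(x-1)\right].$$
In particular, $\E\xi_s$ is convex.
\end{lem}

\begin{proof}
Suppose $\pi_v=1$ and both predecessors of $v$ have entry $0$. Changing $\pi_v$ to $0$ multiplies \eqref{gibbs} by $1/(\pi_{v+(1,0)}\pi_{v+(0,1)})\le1$. This operation is a bijection onto the arrays in which $v$ is a corner of the zero set. Summing over $v$ on the diagonal $x$, we find that $x$ is at most as likely to be a local maximum of $\xi_s$ as to be an unblocked local minimum. Half the second difference of $\xi_s$ is $1$ at a local minimum, $-1$ at a local maximum, and $0$ elsewhere.
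\end{proof}

\begin{lem}\label{dom}
Let $J\subset\Z$ be finite. Condition on $\bar\pi=\pi\vee1$ and on the values of $\xi_s$ off $J$. Suppose that all paths with steps $\pm1$ which agree with $\xi_s$ off $J$ lie above $|x|$ on $J$. Then $\xi_s$ is stochastically dominated by the uniform distribution on these paths.
\end{lem}

\begin{proof}
Given $\bar\pi$, the array is determined by its zero set, which must lie in $\{\bar\pi=1\}$. We have $(\pi_v-\pi_u)!=(\bar\pi_v-\bar\pi_u)!\,\bar\pi_v$ if $\pi_u=0<\pi_v$, and $(\pi_v-\pi_u)!=(\bar\pi_v-\bar\pi_u)!$ otherwise. So the weight of a path is the indicator of this constraint, times a factor $1/\bar\pi_v$ for each step, where $v$ is the box immediately outside the zero set at that step. Raising the path can only move these boxes outwards, where $\bar\pi$ is at least as large. The weight is thus a non-increasing function of the path. The paths form a distributive lattice, and the claim follows from the FKG inequality.
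\end{proof}

\section{Fluctuations of the zero set}\label{s4}

Fix $\delta\in(0,1/2)$ and $0<\ep<1/36$. Constants $c,C>0$ may depend on these. We take $t$ large, and call a probability {\em negligible} if it is at most $Ce^{-t^c}$, uniformly in the remaining parameters.

The length of the first row of the corner growth process at time $s$ is Poisson with mean $s$. It bounds half of $\eta_s(x)-|x|$ for every $x$. One plus this length bounds the number of local minima of $\xi_s$ and of $\eta_s$. This justifies the use of Dynkin's formula below, and allows us to discard negligible events in expectations.

\subsection{Preliminary estimates}

Let $\zeta_s(x)=(s^2+x^2)/(2s)$.

\begin{lem}\label{rig}
Let $t^{1/3}\le s\le t$, and let $f$ be $\xi_s$ or $\eta_s$. Except with negligible probability,
$$|f(x)-\zeta_s(x)|\le s^{1/3}t^\ep\qquad\text{for all }|x|\le(1-\delta/4)s.$$
\end{lem}

\begin{proof}
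For $i\ge j$, the variable $g_{ij}$ is distributed as the largest eigenvalue of a Laguerre unitary ensemble \cite[Proposition 1.4]{j}. Put $\bar g=(\sqrt i+\sqrt j)^2$. By \cite[Theorem 2]{lr}, for $0<a\le1$,
$$\P(g_{ij}\ge(1+a)\bar g)\le Ce^{-cja^{3/2}},\qquad\P(g_{ij}\le(1-a)\bar g)\le Ce^{-cj^2a^3}.$$
In the variables $x=i-j$ and $y=i+j$ we have $\bar g=y+\sqrt{y^2-x^2}$. This equals $s$ at $y=\zeta_s(x)$, and has derivative at least $1$ in $y$. For the boxes in question $i$ and $j$ are both of order $s$. Taking $a$ of order $s^{-2/3}t^\ep$ and using a union bound proves the claim for $\eta_s$. For $\xi_s$, the upper bound follows from $\xi_s\le\eta_s$. The lower bound follows from Theorem~\ref{main2}(i) applied to rectangles.
\end{proof}

Let $\eta'$ be an independent copy of $\eta$. For $y\in\Z$ and $0<s\le t$, consider the function
\be\label{sum}
x\mapsto\xi_s(x)+\eta'_{t-s}(x-y).
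\ee

\begin{lem}\label{loc}
Let $|y|\le(1-\delta)t$ and $\sqrt t\le s\le t$. Except with negligible probability, every minimiser $x$ of \eqref{sum} satisfies $|x-ys/t|\le Cs^{1/2}t^{1/6+\ep/2}$.
\end{lem}

\begin{proof}
Put $\gamma=y/t$, and let $\zeta_s^\gamma(x)=\gamma x+s(1-\gamma^2)/2$ be the tangent to $\zeta_s$ at $\gamma s$. Then $\zeta_s(x)-\zeta_s^\gamma(x)=(x-\gamma s)^2/(2s)$. For $|x|\ge(1-\delta/4)s$ we have $|x|-\zeta_s^\gamma(x)\ge\delta^2s/4$. On the event of Lemma~\ref{rig} it follows that, for all $x$,
$$\xi_s(x)\ge\zeta_s^\gamma(x)+\min\Big\{\frac{(x-\gamma s)^2}{2s},\frac{\delta^2s}4\Big\}-t^{1/3+\ep}.$$
In the same way, $\eta'_{t-s}\ge\zeta_{t-s}^{-\gamma}-t^{1/3+\ep}$ everywhere. At $x=\lfloor\gamma s\rfloor$, both $\xi_s(x)$ and $\eta'_{t-s}(x-y)$ exceed their tangents by at most $Ct^{1/3+\ep}$. If $t-s<t^{1/3}$, these bounds for $\eta'$ follow from $|x|\le\eta'_{t-s}(x)\le\eta'_{t^{1/3}}(0)+|x|$.

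The sum $\zeta_s^\gamma(x)+\zeta_{t-s}^{-\gamma}(x-y)$ does not depend on $x$. So at a minimiser the displayed minimum is at most $Ct^{1/3+\ep}$. Since $s\ge\sqrt t$, this bound must hold for its first term.
\end{proof}

\subsection{A duality formula}

For height functions $f$ and $f'$, define $\Psi(f,f')=\min_x[f(x)+f'(x-y)]$. The values being minimised all have the same parity. Hence raising $f$ at a local minimum $x$ increases $\Psi$ by $2$ if $x$ is the unique minimiser, and leaves it unchanged otherwise. A unique minimiser is necessarily a local minimum of both $f$ and $f'(\cdot-y)$. The corner growth generator therefore gives the same result whether it acts on $f$ or on $f'$. This is the usual self-duality of the corner growth process.

It follows that $\E\Psi(\eta_s,\eta'_{t-s})$ is constant in $s$, and that
$$\frac{d}{ds}\E\Psi(\xi_s,\eta'_{t-s})=-2\sum_xp_s(x,y),$$
where $p_s(x,y)$ is the probability that $x$ is blocked at time $s$ and is the unique minimiser of \eqref{sum}. Also $\Psi(f,\eta'_0)=f(y)$. With $s_0=\sqrt t$, we obtain
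\begin{multline*}
\E[\eta_t(y)-\xi_t(y)]=\E\left[\Psi(\eta_{s_0},\eta'_{t-s_0})-\Psi(\xi_{s_0},\eta'_{t-s_0})\right]\\
+2\int_{s_0}^t\sum_xp_s(x,y)\,ds.
\end{multline*}
The difference in the first term on the right is at most the value of $\eta_{s_0}-\xi_{s_0}$ at a minimiser of \eqref{sum} with $s=s_0$. By Lemmas \ref{rig} and \ref{loc} we deduce that, for $|y|\le(1-\delta)t$,
\be\label{duh}
\E[\eta_t(y)-\xi_t(y)]\le Ct^{1/6+\ep}+2\int_{\sqrt t}^t\sum_xp_s(x,y)\,ds.
\ee

\begin{prop}\label{key}
Let $\sqrt t\le s\le t$, $|x|\le(1-\delta/2)s$ and $l=\lfloor s^{2/3}t^{-3\ep}\rfloor$. For every interval $I$ of at most $t$ integers,
$$\sum_{y\in I}p_s(x,y)\le C\Big(1+\frac{|I|}l\Big)\P(x\text{ is blocked at time }s)+Ce^{-t^c}.$$
\end{prop}

\begin{proof}
Say that a function has a {\em trough} at $x$ if its value at $x$ is strictly smaller than at every other point within distance $l$. Let $R=\lfloor s^{2/3}\rfloor$ and $J=\{x':1<|x'-x|<R\}$. Condition on $\eta'$, on $\bar\pi$, and on $\xi_s$ off $J$. This determines whether $x$ is blocked. We may assume that it is, and that the bound of Lemma~\ref{rig} holds at $x$ and $x\pm R$.

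Then $\xi_s(x)-|x|>2R$, so Lemma~\ref{dom} applies. The event that \eqref{sum} has a trough at $x$ is increasing in $\xi_s|_J$. Its probability therefore does not decrease if we replace $\xi_s$ on $J$ by two independent uniform bridges. The slopes of these bridges are within $\alpha=Cs^{-1/3}t^\ep$ of $x/s$.

Let $X$ be an independent two-sided walk with i.i.d.\ steps $\pm1$ of mean $x/s$. We compare it with the $l-1$ steps of either bridge nearest to $x$. By the local limit theorem, and since $l\le R/2$, these steps have bounded density with respect to i.i.d.\ steps whose mean is the slope of the bridge. The density of the latter with respect to the steps of $X$ is $\exp O(\alpha|Y|+\alpha^2l)$, where $Y$ is their centred sum. We have $\alpha^2l\le Ct^{-\ep}$. So this density is bounded unless $|Y|>1/\alpha$, which has negligible probability by Hoeffding's inequality. Finally, $X$ has a local minimum at $x$ with probability bounded below, independently of its other steps. Hence
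$$p_s(x,y)\le C\,\P(x\text{ is blocked})\,\P\big(X+\eta'_{t-s}(\cdot-y)\text{ has a trough at }x\big)+Ce^{-t^c}.$$
The increments of $X$ are stationary, so the last probability equals the probability that $X+\eta'_{t-s}$ has a trough at $x-y$. Distinct troughs are more than $l$ apart. The sum of these probabilities over $y\in I$ is therefore at most $1+|I|/l$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}(ii)}

Since $\delta$ is arbitrary, it suffices to consider $|y_0|\le(1-2\delta)t$. Let $I=\{y\in\Z:|y-y_0|\le\sqrt t\}$. For $\sqrt t\le s\le t$, put
$$x_0=\lfloor y_0s/t\rfloor,\qquad w=\lceil s^{1/2}t^{1/6+\ep}\rceil.$$
Note that $w/s\to0$ uniformly in $s$. By Lemma~\ref{loc}, for $y\in I$ the sum of $p_s(x,y)$ over $|x-x_0|>w$ is negligible.

Multiply the inequality of Lemma~\ref{count} by $(2w-|x-x_0|)_+$ and sum by parts. Using Lemma~\ref{rig}, we find
\begin{align*}
\sum_{|x-x_0|\le w}\P(x\text{ is blocked at time }s)&\le\frac1{2w}\E\left[\xi_s(x_0+2w)-2\xi_s(x_0)+\xi_s(x_0-2w)\right]\\
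&\le\frac Cw\Big(\frac{w^2}s+s^{1/3}t^\ep\Big)\le Cs^{-1/2}t^{1/6+\ep}.
\end{align*}
Together with Proposition~\ref{key}, this gives
$$\int_{\sqrt t}^t\sum_{y\in I}\sum_xp_s(x,y)\,ds\le C\int_{\sqrt t}^t\left(1+t^{1/2+3\ep}s^{-2/3}\right)s^{-1/2}t^{1/6+\ep}\,ds\le Ct^{2/3+\ep}.$$
By \eqref{duh}, the average of $\E[\eta_t(y)-\xi_t(y)]$ over $y\in I$ is at most $Ct^{1/6+\ep}$.

It remains to pass from the average to the point $y_0$. The steps of $\eta_t$ form an exclusion process whose initial state is monotone in $x$. That state is comparable with its own translate, so by attractiveness the mean step at time $t$ is non-decreasing in $x$. Thus $\E\eta_t$ is convex, and $\E\eta_t(y_0)$ is at most its average over $I$.

The function $\E\xi_t$ is convex by Lemma~\ref{count}. By Lemma~\ref{rig} it is within $Ct^{1/3+\ep}$ of $\zeta_t$ for $|y|\le(1-\delta)t$. Comparing with chords of length $t^{2/3}$ on either side of $I$, we see that its increments on $I$ are $y_0/t+O(t^{-1/3+\ep})$. So $\E\xi_t(y_0)$ is within $Ct^{1/6+\ep}$ of its average over $I$. This completes the proof.\qed

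\subsection{Proof of Corollary \ref{kpz}}

The first statement holds with $g$ in place of $\tau$, by \cite[Theorem 1.6]{j}. Write $v_n=(\lfloor\gamma n\rfloor,n)$, $y=\lfloor\gamma n\rfloor-n$ and $k=\lceil n^{1/4}\rceil$, and let $t$ be the time in the statement. Then $|y|\le(1-\delta)t$ for some $\delta>0$. If $g_{v_{n+k}}\le t<\tau_{v_n}$, then $\eta_t(y)-\xi_t(y)\ge2k$. By Theorem~\ref{main2}(ii) and Markov's inequality,
$$\P(g_{v_{n+k}}\le t)-O(n^{-1/12+\ep})\le\P(\tau_{v_n}\le t)\le\P(g_{v_n}\le t).$$
Both bounds converge to $F_2(s)$, since $k=o(n^{1/3})$.

The second statement is known with $\eta$ in place of $\xi$, see \cite{mqr,dv}. So we need only show that $\eta_t-\xi_t=o(t^{1/3})$ in probability, uniformly on $|y|\le Kt^{2/3}$ for each $K$. Take a grid of spacing $\lfloor t^{5/9}\rfloor$ covering a slightly larger interval. It has $O(t^{1/9})$ points, so the expected maximum of $\eta_t-\xi_t$ on the grid is $O(t^{5/18+\ep})=o(t^{1/3})$.

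Now apply Lemmas \ref{rig} and \ref{dom}, Hoeffding's inequality for uniform bridges, and a union bound. Except with negligible probability, on every subinterval of length at most $2t^{5/9}$, the function $\xi_t$ exceeds its chord by at most $t^{3/10}$. If $y_0\le y\le y_1$, where $y_0<y_1<y_2$ are consecutive grid points, the chord over $[y,y_2]$ then gives
$$\eta_t(y)\ge\xi_t(y)\ge\xi_t(y_1)-|\xi_t(y_2)-\xi_t(y_1)|-2t^{3/10}.$$
By tightness, the largest oscillation of $\eta_t$ over the intervals $[y_0,y_2]$ is $o(t^{1/3})$ in probability. The right hand side is therefore $\eta_t(y)-o(t^{1/3})$, uniformly in $y$, as required.\qed

\end{document}
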